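# The Finite N Spectrum of 𝒩=2 Field Theories from Threebranes in F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the superconformal theories on $N$ D3-branes at a $D_4$, $E_6$, $E_7$ or $E_8$ singularity of F-theory, without taking $N$ large. Starting from the class S formula for their Schur index, we prove that for every $N$ it is the product of a large $N$ index and a series in the number of giant gravitons, and we compute both factors. The large $N$ index is a product over the roots of the affine algebra, and it agrees to all orders with the Kaluza-Klein spectrum of supergravity and of the 7-branes. The giant gravitons come from the roots of a larger Kac-Moody algebra. For one giant graviton we obtain the basic representation of the affine algebra, which previously had to be assumed in the exceptional cases. Finally, we show how the 7-brane spectrum is truncated at finite $N$.

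## 1. Introduction

The AdS/CFT correspondence [1] reduces the protected spectrum of a large $N$ field theory to a Kaluza-Klein problem. Aharony, Fayyazuddin and Maldacena [2], extending [3], solved this problem for the ${\cal N}=2$ theories on $N$ D3-branes at a 7-brane singularity of type $G$. They found towers of operators from the bulk, and a tower in the adjoint of $G$ from the 7-branes. For $G=D_4$ they matched the adjoint tower with gauge theory. Two questions remained: how to obtain the spectrum from field theory for the exceptional theories [4], and how the towers end at finite $N$.

In this paper we answer both questions for the Schur index,
$$I_N={\rm Tr}\,(-1)^F q^{E-R}\,\xi^{2j_L}z^{\mu},\qquad t=q^{1/2}\xi,\quad u=q^{1/2}\xi^{-1},\quad q=tu .$$
Here $j_L$ is the Cartan generator of the flavor $SU(2)_L$ and $\mu$ is the weight under $G$. We include the center of mass hypermultiplet. We write $(a;q)=\prod_{j\ge0}(1-aq^j)$, $(a;q)_v$ for the product of the first $v$ factors, and PE for the plethystic exponential. We will prove that for $G=D_4,E_6,E_7,E_8$ and every $N\geq1$, to all orders in $u$,
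$$I_N=I_\infty\sum_{m=0}^\infty t^{mN}Z_m ,\tag{1.1}$$
$$I_\infty={\rm PE}\left[\frac{1+q\chi+q^2}{(1-q)(1-t)(1-u)}-\frac1{1-q}\right],\tag{1.2}$$
where $\chi$ is the adjoint character of $G$. Equation (1.2) is the index of the spectrum of [2]. The $Z_m$ do not depend on $N$, and we give a formula for all of them. They transform like characters of the affine algebra $\hat G$ at level $m$. The first two are $Z_0=1$ and
$$Z_1=\frac{\chi_{\hat G}(z;u)}{(t^{-1};u)\,(tu;u)},\tag{1.3}$$
where $\chi_{\hat G}=1+u\chi+\cdots$ is the character of the basic representation. We will also show that the coefficient of $u^j$ in $(t;t)_NI_N$ is a polynomial in $t^N$ of degree at most $j$.

The theories have class S realizations [5], which express $I_N$ as a sum over representations of a unitary group whose rank grows with $N$ [6,7]. This sum has been expanded for small $N$, and the rank two chiral algebras are known [8]. Expansions like (1.1), with $m$ counting wrapped D3-branes, were introduced in [9]. The closest work to ours is that of Imamura and Murayama [10]. They computed the Kaluza-Klein index and proposed the contribution of one wrapped brane. For $G\ne D_4$ they assumed that its intersection with the 7-branes carries the basic representation, and they tested the result at low orders for $N\le3$. Expansions in a single wrapping number were studied for these theories in [11]. Affine characters also appear in the analogous expansions for $SU(n)$ instantons [12], and an expansion of the ${\cal N}=4$ Schur index was proved in [13]. As far as we know, none of (1.1)–(1.3) has been derived for the exceptional theories.

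Our physical input is the class S formula. We also use published theorems on character varieties, which we state where they are needed. The Schur index does not see the Coulomb branch operators of [2]. Our method also does not cover the Argyres-Douglas points $H_0,H_1,H_2$, whose description requires irregular punctures.

In section 2 we write down the index. In section 3 we rewrite it as a one dimensional gas and find its exact dependence on $N$. In section 4 we show that the answer factorizes into contributions from the two ends of the gas. We evaluate the large $N$ factor in section 5, and the giant gravitons in section 6.

## 2. D3-branes and Sevenbranes in Class S

The theory of type $G$ arises from a sphere with $k$ punctures, labeled by
$$(p_1,\dots,p_k)=(2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6)$$
for $D_4,E_6,E_7,E_8$ respectively. Set $\ell=p_k$ and $d_i=\ell/p_i$, and let $r$ be the rank of $G$. In all four cases $\sum_i1/p_i=k-2$ and $\sum_ip_i=r+k$. The class S theory is of type $SU(n)$ with $n=\ell N$. The $i$'th puncture has $p_i$ blocks of size $Nd_i$, except that the last block of the last puncture is split into blocks of sizes $N-1$ and $1$ [7,8].

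A block of size $\mu$ with fugacity $x$ has eigenvalues $x,qx,\dots,q^{\mu-1}x$. The $i$'th puncture therefore gives an ordered list of $n$ eigenvalues,
$$A_i=(x_{i,1},\dots,x_{i,p_i},\ qx_{i,1},\dots,qx_{i,p_i},\ \dots,\ q^{Nd_i-1}x_{i,p_i}).$$
We abbreviate $x_a=x_{k,a}$. In $A_k$ the last entry is replaced by $q^{N-1}x_\ell/w$, which is the fugacity of the block of size one. Let $\rho=(1,q,\dots,q^{n-1})$, a single block. For blocks with sizes $\mu_a$ and fugacities $x_a$ define
$$K(A)=\prod_{a,b}\ \prod_{j=0}^{\min(\mu_a,\mu_b)-1}(q^{\mu_a-j}x_a/x_b;q)^{-1}.\tag{2.1}$$
The formula of [6,7] is then
$$I_N={\cal K}_N(w)\sum_{\lambda_1\geq\dots\geq\lambda_n=0}q^{|\lambda|}\frac{\prod_is_\lambda(A_i)}{s_\lambda(\rho)^{k-2}},\qquad {\cal K}_N(w)=(q;q)^2\,\frac{\prod_iK(A_i)}{K(\rho)^{k-2}},\tag{2.2}$$
where $s_\lambda$ is the Schur polynomial. The factor $q^{|\lambda|}$ appears because we have not centered the blocks. For $N=1$ the block of size $N-1$ is empty. In that case we include in ${\cal K}_1$ a factor $1/(w;q)(q/w;q)$, which supplies the free hypermultiplet.

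Adding one to every part of $\lambda$ multiplies the summand by $t^N/w$, where $t=\prod_{i,a}x_{i,a}^{d_i}$. The physical value of $w$ is thus $w=t^N$, but we will keep it independent for as long as possible.

The fugacities are organized by the root lattice of $\hat G$. This consists of the integer vectors $\gamma=(\gamma_{i,a})$ for which $|\gamma|=\sum_a\gamma_{i,a}$ is independent of $i$, with
$$\gamma\cdot\gamma'=\sum_{i,a}\gamma_{i,a}\gamma'_{i,a}-(k-2)|\gamma||\gamma'|,\qquad \gamma^2=\sum_{i,a}\big(\gamma_{i,a}-|\gamma|/p_i\big)^2 .\tag{2.3}$$
Writing $x^\gamma=\prod x_{i,a}^{\gamma_{i,a}}$, the simple roots are $\prod_ix_{i,1}$ and $x_{i,a+1}/x_{i,a}$. The affine node is $x_\ell/x_{\ell-1}$, and the null root $\delta$ has entries $d_i$. The lattice is even, so $\gamma^2\ge2$ unless $\gamma\in\mathbb Z\delta$. The physical fugacities are defined by $x^{\mu+j\delta}=z^\mu t^j$, where $\mu$ is in the root lattice of $G$ and $j=\gamma_{k,\ell}$.

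Throughout the paper we expand in $q$, or equivalently in $u$, at fixed $t$. Unless we say otherwise, each coefficient is regarded as a Laurent series in $t$ whose coefficients are rational in $z$.

## 3. The Dependence on N

### 3.1. A gas on a line

By the Weyl formula, $s_\lambda(A)$ is $\det(A_b^{\,l_a})/\prod_bA_b^{n-b}$ divided by $D(A)=\prod_{a<b}(1-A_b/A_a)$, where $l_a=\lambda_a+n-a$. The factors $D$ combine with the factors $K$ into theta functions, $\theta(x)=(x;q)(q/x;q)$. For two blocks of equal size $\mu$, the factor $1-q^ex_b/x_a$ with $e\geq1$ occurs $\max(\mu-e,0)$ times in $D$ and $\min(e,\mu)$ times in $1/K$, so $\mu$ times in all. Counting the other factors in the same way gives
$$I_N=U(w)\,C^{-N}S_N(w),\tag{3.1}$$
$$C=(q;q)^{2\ell}\prod_i\prod_{a<b}\theta(x_{i,b}/x_{i,a})^{d_i},\qquad U(w)=\frac{(q;q)^2}{\theta(w)}\prod_{a<\ell}\frac{\theta(x_\ell/x_a)}{\theta(x_\ell/wx_a)} .$$
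Here $S_N(w)$ is the sum in (2.2) with all the factors $D$ omitted. Neither $C$ nor $U$ depends on $N$.

We think of $l_1>\dots>l_n=0$ as the positions of $n$ particles on a vertical line. Ignore the splitting of the last block for a moment, and expand each determinant into minors, one for each block. This gives every particle one color $a$ for each puncture $i$. We record its colors in a charge $\beta$, with $|\beta|=1$ and $\beta_{i,a}=1$. The total charge is $N\delta$.

Each minor is a Vandermonde determinant in the $q^{l}$, and so is the determinant for $\rho$. Particles at $l>l'$ therefore interact through the factor
$$\big[q^{l'}(1-q^{l-l'})\big]^{\beta\cdot\beta'},$$
and each particle also has a weight $q^lx^{l\beta}$. Since $\beta^2=2$, summation by parts turns the monomial part of the total weight into
$$\prod_{\rm links}q^{\gamma^2/2}x^\gamma .\tag{3.2}$$
A link joins two neighboring sites, and $\gamma$ is the total charge above it.

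We must divide (3.2) by its value in the reference configuration. This has $\lambda=0$, and its colors, read from the top, form the periodic words $1,2,\dots,p_i,1,2,\dots$. There is also a sign. It is the product of the signs of the permutations taking the periodic words to the actual ones, without reordering equal colors.

Now restore the splitting. Let $L$ be the set of positions of the $N$ particles whose last color is $\ell$. Expanding their minor along its last column shows that it gets multiplied by
$$\sum_{l\in L}w^{-l}\prod_{l'\in L,\ l'\ne l}\frac1{1-q^{l'-l}} .\tag{3.3}$$
We call the particle at $l$ marked, and include the factors in (3.3) in its pair interactions.

### 3.2. Clusters

Apart from the monomials (3.2), two particles at distance $e$ contribute a factor $1+O(q^e)$. We call the second term a bond and sum over all sets of bonds. The only exception is the pair formed by the marked particle and a member of $L$ below it. That factor is itself $O(q^e)$, so its bond is compulsory.

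A link is a *cut* if the charge above it lies in $\mathbb Z\delta$ and no bond spans it. The cuts divide a configuration into single empty sites and *clusters*. A cluster has charge $\kappa\delta$ with $\kappa\geq1$, so it contains $\ell\kappa$ particles, together with some number $v$ of empty sites. Every cut has a member of $L$ below it. Because of the compulsory bonds, the marked particle is therefore in the lowest cluster.

The weight factorizes over these pieces. The sign does so because each cluster fills whole periods of the words. If a cluster has charge $j\delta$ above it, then (3.2) depends on $j$ only through a factor $t^j$ for each of its $\ell\kappa+v$ sites, since $\delta$ is null. The corresponding part of the reference configuration removes $t^{j\ell\kappa}$ and leaves $t^{jv}$. Similarly, a single empty site has weight $t^j$.

Let $c_{\kappa,v}$ be the sum of the weights of all unmarked clusters of type $(\kappa,v)$ at $j=0$, multiplied by $C^{-\kappa}$. Let $\hat c_{\kappa,v}(w)$ be the same sum for the marked cluster, which is a polynomial in $1/w$. Neither depends on $N$, and their coefficients are rational in $t$ and $z$. They obey
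$$c_{\kappa,v},\ \hat c_{\kappa,v}=O(q^{\kappa+v-1}).\tag{3.4}$$
Indeed, each of the $\ell\kappa+v-1$ internal links of a cluster either has $\gamma^2\ge2$ or is spanned by a bond, so it costs at least one power of $q$. One period of the reference configuration costs exactly $q^{\ell-1}$, because its $\ell-1$ partial charges have $\gamma^2=2$ in each of the four cases.

Let $f_N$ be $C^{-N}$ times the sum over unmarked configurations, now allowing $l_n\geq0$. In terms of the unsplit lists $\bar A_i$,
$$f_N=\bar K_N\sum_{\lambda_1\geq\dots\geq\lambda_n\geq0}q^{|\lambda|}\frac{\prod_is_\lambda(\bar A_i)}{s_\lambda(\rho)^{k-2}},\qquad \bar K_N=\frac{\prod_iK(\bar A_i)}{K(\rho)^{k-2}} .\tag{3.5}$$
Set $f_0=1$ and $f_N=0$ for $N<0$. Removing the lowest piece of a configuration gives
$$(1-t^N)f_N=\sum_{\kappa,v}c_{\kappa,v}\,t^{(N-\kappa)v}f_{N-\kappa},\tag{3.6}$$
$$C^{-N}S_N(w)=\sum_{\kappa,v}\hat c_{\kappa,v}(w)\,t^{(N-\kappa)v}f_{N-\kappa}.\tag{3.7}$$

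### 3.3. Solution of the recursion

We need one more property of the clusters. The configurations without empty sites make up the term $\lambda=0$ of (3.5), so
$$\sum_N\bar K_NQ^N=\Big(1-\sum_\kappa c_{\kappa,0}Q^\kappa\Big)^{-1}.$$
By (2.1), $\bar K_N-\bar K_{N-1}=O(q^N)$. It follows that
$$1-\sum_\kappa c_{\kappa,0}Q^\kappa=(1-Q)V(Q),\qquad V(Q)=1+\sum_{j\geq1}O(q^j)\,Q^j .\tag{3.8}$$
In particular $c_{1,0}=1+O(q)$.

Write $\sum_Nf_NQ^N=P(Q)/(Q;t)$. By (3.8), every term of the recursion (3.6) is then divisible by $1-Q$, and it becomes
$$P(Q)-P(tQ)=\big(1-V(Q)\big)P(Q)+\sum_{\kappa,v\geq1}c_{\kappa,v}\,Q^\kappa\,(tQ;t)_{v-1}\,P(t^vQ).$$
The coefficients on the right vanish at $Q=0$. By (3.4) and (3.8), each power of $Q$ in them comes with at least one power of $q$. By induction on the order in $q$, we find $P=\sum_jP_jQ^j$ with $P_0=1$ and $P_j=O(q^j)$, with coefficients rational in $t$. Euler's formula $1/(Q;t)=\sum_NQ^N/(t;t)_N$ now gives
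$$f_N=\phi(t^N),\qquad \phi(w)=\sum_jP_j\,\frac{(t^{1-j}w;t)}{(t;t)} .\tag{3.9}$$
This holds for all integers $N$, since the $j$'th term vanishes for $N<j$. For this reason our results will be exact even for small $N$.

Inserting (3.9) in (3.7) we obtain $C^{-N}S_N(w)=\Psi(w,t^N)$, where
$$\Psi(w,w')=\sum_{\kappa,v}\hat c_{\kappa,v}(w)\,(t^{-\kappa}w')^v\,\phi(t^{-\kappa}w')=\frac{(w';t)}{(t;t)}\,R(w,w').\tag{3.10}$$
At order $q^j$, $R$ is a polynomial in $1/w$ and $w'$. Its degree in $w'$ is at most $j$, by (3.4).

The poles of $U(w)$ at nonzero $w$ are simple, and lie at $w=1$ and $w=x_\ell/x_a$. They cancel in $U(w)\Psi(w,w)$. The first is removed by the factor $(w;t)$. At $w=x_\ell/x_a$ two entries of $A_k$ coincide, so $S_N(w)=0$ for every $N\ge1$. Thus $R(x_\ell/x_a,w')$ vanishes at all $w'=t^N$, and so it vanishes identically. In the remaining factors of $U$, each power of $w$ comes with a power of $q$. We conclude that
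$$I_N=F(t^N),\qquad F(w)\equiv U(w)\Psi(w,w)=\Pi(w)\,\frac{(tw;t)}{(t;t)} .\tag{3.11}$$
At order $q^j$, $\Pi$ is a Laurent polynomial in $w$ with no power higher than $w^j$, and its coefficients are rational in $t$.

## 4. The Two Ends of the Gas

We now compute $F(w)$. It will be the product of two sums over partitions, one from each end of the line. This resembles the chiral factorization of two dimensional Yang-Mills theory [14], although here the result is exact at finite rank. Both sums are values of
$$\Omega[X]=\sum_\lambda q^{|\lambda|}\,\frac{\prod_is_\lambda\big[X_i/(1-q)\big]}{s_\lambda\big[1/(1-q)\big]^{k-2}},\tag{4.1}$$
where $\lambda$ runs over all partitions. The brackets denote plethystic substitution, so that $X/(1-q)$ consists of the letters of $X$ multiplied by $1,q,q^2,\dots$.

### 4.1. The upper end

Expand the Schur functions in the numerator of (3.5) in semistandard tableaux. Each column $c$ of $\lambda$ acquires a color content $\gamma_c$, with $|\gamma_c|$ equal to its length. Entries of the same color in one column carry different powers of $q$, while $s_\lambda(\rho)$ begins with $\prod_cq^{\binom{|\gamma_c|}2}$. The power of $q$ in any term is therefore at least
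$$\sum_c\Big[|\gamma_c|+\sum_{i,a}\binom{(\gamma_c)_{i,a}}2-(k-2)\binom{|\gamma_c|}2\Big]=\sum_c\frac{\gamma_c^2}2 .\tag{4.2}$$

At order $q^j$, at most $j$ columns have $\gamma_c\notin\mathbb Z\delta$, and these have $\gamma_c^2\le2j$. By (2.3) the power of $t$ then differs from $|\lambda|/\ell$ by an amount bounded independently of $N$ and $\lambda$. We may thus take $N\to\infty$ term by term in (3.5), and obtain
$$\phi(0)=\bar K_\infty\,\Omega[X],\qquad X_i=\sum_ax_{i,a}.\tag{4.3}$$

### 4.2. The lower end

Let $T_M(w)$ be the right hand side of (2.2) at rank $M$, with $w$ arbitrary and with the condition $\lambda_n=0$ replaced by $\lambda_1=0$. We regard it as a series in $q$ and $w$, and compute its large $M$ limit in two ways. In this subsection all functions of $t$ are expanded around $t=\infty$.

In the gas, the change of condition multiplies the weight by $w/t^M$ for each empty site. Let $g_M(w)$ be $f_M$ with these extra factors. Then (3.6) and (3.7) become, for $M\geq1$,
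$$(1-w)\,g_M(w)=\sum_{\kappa,v}c_{\kappa,v}\,(t^{-\kappa}w)^v\,g_{M-\kappa}(t^{-\kappa}w),\tag{4.4}$$
$$T_M(w)=U(w)\sum_{\kappa,v}\hat c_{\kappa,v}(w)\,(t^{-\kappa}w)^v\,g_{M-\kappa}(t^{-\kappa}w).\tag{4.5}$$

The constant term $g_M(0)=\bar K_M$ converges to $\bar K_\infty$. For $m\ge1$, let $a_M$ be the coefficient of $q^jw^m$ in $g_M$. Since $c_{1,0}=1+O(q)$, equation (4.4) reads $a_M=t^{-m}a_{M-1}+\cdots$, where the dots are finitely many terms with smaller $j$ or $m$. By induction $g_M$ converges. Its limit is the unique power series with constant term $\bar K_\infty$ that solves (4.4) with the labels $M$ and $M-\kappa$ dropped.

The function $\phi$ solves this same equation. It does so at all $w=t^N$ by (3.6), and at each order in $q$ both sides are polynomials times $(w;t)$. The limit of $g_M$ is therefore $\bar K_\infty\,\phi(w)/\phi(0)$, whose coefficients are rational in $t$. Comparing (4.5) with (3.10), and using (4.3), we find
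$$F(w)=\Omega[X]\;T_\infty(w).\tag{4.6}$$
The coefficients of $T_\infty$ are rational functions of $t$, and in (4.6) they are re-expanded around $t=0$.

For the second computation write $\lambda=(-\nu_n,\dots,-\nu_1)$, so that $\nu$ is a partition and $s_\lambda(A)=s_\nu(A^{-1})$. After extracting overall powers of $q$, the sum in $T_M$ has the same form as (2.2), with $\nu$ in place of $\lambda$. The lists now have entries $q^j/x_{i,a}$ with $0\le j<Md_i$, except that the entry $1/x_\ell$ is replaced by $w/x_\ell$.

The bound (4.2) still holds. In addition, a column that does not contain $w/x_\ell$ costs at least one power of $q$. This is clear if $\gamma_c\notin\mathbb Z\delta$. Otherwise the column contains an entry $q^j/x_\ell$, which must have $j\geq1$. At order $q^jw^m$ there are thus at most $j+m$ columns, and the power of $t$ is $-|\nu|/\ell$ up to a bounded amount. We may again take the limit term by term.

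To state the result, define
$$y_{i,a}=1/x_{i,a},\qquad\text{except that}\qquad y_\ell\equiv y_{k,\ell}=q/x_\ell ,$$
so that $y^{\mu+j\delta}=z^{-\mu}u^j$. Let $Y_i=\sum_ay_{i,a}$, and let $Y^w$ be obtained from $Y$ by adding $(1-q)\,wy_\ell/q$ to $Y_k$. Then $T_\infty(w)={\cal K}_\infty(w)\,\Omega[Y^w]$. From (2.1),
$${\cal K}_\infty(w)={\rm PE}\Big[\frac q{(1-q)^2}\Big(r+2+\sum_{\alpha>0,\,|\alpha|=0}(x^\alpha+y^\alpha)\Big)-\frac q{1-q}+\frac w{1-q}\sum_{a\le\ell}\frac{y_\ell}{y_a}\Big].\tag{4.7}$$
The positive roots with $|\alpha|=0$ are those with $x^\alpha=x_{i,b}/x_{i,a}$ and $a<b$.

No negative powers of $w$ appear in $T_\infty$, so $\Pi$ is a polynomial at each order. By (3.11), the Taylor series of $F$ converges at $w=t^N$. This proves (1.1), with
$$I_\infty={\cal K}_\infty(0)\,\Omega[X]\,\Omega[Y],\tag{4.8}$$
$$\sum_mw^mZ_m={\rm PE}\Big[\frac w{1-q}\sum_{a\le\ell}\frac{y_\ell}{y_a}\Big]\,\frac{\Omega[Y^w]}{\Omega[Y]} .\tag{4.9}$$
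At each order in $q$, equation (4.9) gives the expansion around $t=\infty$ of a rational function, and this function is what enters (1.1). It also follows from (3.11) that $(t;t)_NI_N=\Pi(t^N)$, which is the polynomial property stated in the introduction.

## 5. The Large N Spectrum from Affine Roots

The function (4.1) is known from the study of character varieties. Allow any number of letters at each puncture, so that the vectors $\gamma$ form the root lattice of a star-shaped graph with longer legs, with the same inner product. For $\gamma$ with non-negative entries, let ${\cal M}_\gamma$ be the space of $k$-tuples in $GL(|\gamma|,\mathbb C)$ with product one, up to conjugation. The matrices are required to lie in generic semisimple classes with eigenvalue multiplicities $\gamma_{i,a}$. If this space is not empty, it is smooth of dimension $2-\gamma^2$.

Let $E_\gamma(q)$ be its $E$-polynomial, which counts its points over $\mathbb F_q$, and put $H_\gamma=q^{\gamma^2/2-1}E_\gamma(q)$. Hausel, Letellier and Rodriguez-Villegas proved ([15], Theorem 1.2.3 and its corollary) that
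$$\Omega[X]={\rm PE}\Big[\frac q{(1-q)^2}\sum_{|\gamma|>0}H_\gamma(q)\,x^\gamma\Big],\qquad H_\gamma(q)=H_\gamma(1/q).\tag{5.1}$$
Their generating function at the arguments $(\sqrt q,1/\sqrt q)$ is our $\Omega$. We also use the following facts [16]. The space ${\cal M}_\gamma$ is empty unless $\gamma$ is a root, and it is a point if $\gamma$ is a real root. Roots related by the Weyl group give isomorphic varieties, for corresponding generic eigenvalues. Accordingly, we set $H_\alpha=1$ also for the positive roots with $|\alpha|=0$.

For the letters $X$ and $Y$ the graph is the Dynkin diagram of $\hat G$, so only the imaginary roots $j\delta$ remain to be evaluated. Their varieties are surfaces, so $H_{j\delta}=a_j(q+q^{-1})+b_j$. By (5.1), the part of $\Omega[X]$ that is independent of $z$ equals
$${\rm PE}\Big[\sum_ja_jt^j\Big]\Big(1+q\sum_j(b_j+2a_j)t^j\Big)+O(q^2).\tag{5.2}$$

We can compute the same quantity directly. By (4.2), through order $q$ at most one column has $\gamma_c\notin\mathbb Z\delta$, and a term with exactly one such column depends on $z$. So every column has $\gamma_c\in\mathbb Z\delta$, and $\lambda$ is a partition $\sigma$ with each row repeated $\ell$ times.

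At order $q^0$ each column holds the first entries of the list, and the weight is $t^{|\sigma|}$. At order $q$, one entry of one tableau is multiplied by $q$. It must be one of the last $p_i$ entries of its column. The tableau stays semistandard precisely when this column is the rightmost of its length. The $i$'th puncture thus contributes $p_i$ for each corner of $\sigma$, and the denominator contributes $-(k-2)$. The total is $r+2$ per corner. Summing over $\sigma$ gives
$$\frac1{(t;t)}\Big(1+q\,(r+2)\,\frac t{1-t}\Big)+O(q^2).$$
Comparing with (5.2), we obtain
$$H_{j\delta}=q+r+q^{-1},\tag{5.3}$$
in agreement with the geometric description of these surfaces in [15].

Now substitute (5.1), (5.3) and (4.7) in (4.8). The prefactor supplies exactly the roots with $|\alpha|=0$ that are missing from (5.1). The positive real roots are $\alpha+j\delta$, where $\alpha$ is a root of $G$ and either $j\ge1$, or $j=0$ and $\alpha>0$. So $I_\infty$ is the plethystic exponential of
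$$\frac q{(1-q)^2}\Big[(\chi+q+q^{-1})\Big(1+\frac t{1-t}+\frac u{1-u}\Big)-\frac{(1-q)^2}q\Big]-\frac q{1-q}.$$
Since $q=tu$, the second bracketed factor $1+\frac t{1-t}+\frac u{1-u}$ equals $(1-q)/(1-t)(1-u)$. This gives (1.2).

Let us compare this with supergravity. A multiplet $\hat{\cal B}_R$ contributes $q^R/(1-q)$ to the Schur index, and a multiplet $\hat{\cal C}_{R(0,0)}$ contributes $q^{R+2}/(1-q)$. Also, $1/(1-t)(1-u)$ is the sum over $s\geq0$ of $q^{s/2}$ times the $SU(2)_L$ character of spin $s/2$.

The term $q\chi$ in (1.2) therefore describes one adjoint multiplet $\hat{\cal B}_{(s+1)/2}$ with $SU(2)_L$ spin $(s-1)/2$, for each $s\ge1$. Its lowest component is a scalar of dimension $s+1$ in the $({\bf s+2},{\bf s})_0$ of $SU(2)_R\times SU(2)_L\times U(1)_R$. This is the 7-brane tower of [2].

The other terms describe $\hat{\cal B}_{s/2}$ for $s\geq1$ and $\hat{\cal C}_{s/2(0,0)}$ for $s\geq0$, each with $SU(2)_L$ spin $s/2$. These are the bulk multiplets that are neutral under $U(1)_R$, beginning with the free hypermultiplet and the stress tensor. The total is the Schur limit of the Kaluza-Klein index of [10], with the free hypermultiplet restored. Note that the W-bosons on the 7-branes come from the real roots of $\hat G$. The Cartan fields and the supergravity modes come from the three terms of (5.3).

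## 6. Giant Gravitons from the Extended Roots

### 6.1. Any number of giants

To apply (5.1) to $\Omega[Y^w]$, we lengthen the last leg by new letters $y_{\ell+1},y_{\ell+2},\dots$. Let $\alpha_{-1}$ be the simple root $y_{\ell+1}/y_\ell$, which is attached to the affine node. The level of a root is its coefficient of $\alpha_{-1}$, or equivalently its degree in the new letters.

The roots of level zero in (5.1) cancel against $\Omega[Y]$ in (4.9). The roots of positive level with $|\gamma|=0$ are $y_b/y_a$ with $a\le\ell<b$, and they reproduce the prefactor. Therefore
$$\sum_mw^mZ_m={\rm PE}\Big[\frac q{(1-q)^2}\sum_{{\rm level}(\gamma)>0}H_\gamma(q)\,y^\gamma\Big],\qquad y_{\ell+1}+y_{\ell+2}+\cdots\ \to\ (1-q)\,\frac{wy_\ell}q .\tag{6.1}$$
The sum is symmetric in the new letters, and the substitution is plethystic. Monomials in $y,w,q$ correspond one to one to monomials in $z,t,w,q$, so this is the same series as (4.9).

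The Weyl group of $\hat G$ preserves $H_\gamma$ and the degree in each new letter. It acts on the roots of level $m$ as it does on weights of level $m$. Levels add under multiplication, and they scale like the power of $w$ in the plethystic exponential. It follows that $Z_m$ is invariant under the Weyl group of $G$, and that at fixed $q$ and $u$
$$Z_m(zu^\mu)=z^{-m\mu}\,u^{-m\mu^2/2}\,Z_m(z)\tag{6.2}$$
for every $\mu$ in the root lattice of $G$. This is the transformation law of level $m$ characters, as one would expect if each wrapped D3-brane carries a level one current algebra.

### 6.2. One giant

At level one a single new letter suffices. The graph is then the hyperbolic extension of $\hat G$, which is $E_{10}$ when $G=E_8$. The term of (6.1) linear in $w$ is
$$Z_1=\frac1{1-q}\sum_{\mu,j}H_{\alpha_{-1}+\mu+j\delta}\;z^{-\mu}u^j .$$
A translation in the affine Weyl group takes $\alpha_{-1}+\mu+j\delta$ to $\alpha_{-1}+(j-\mu^2/2)\delta$. So
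$$Z_1=\frac1{1-q}\sum_\mu z^\mu u^{\mu^2/2}\ \sum_{j\geq0}H_{\alpha_{-1}+j\delta}\,u^j.\tag{6.3}$$

The varieties in the last sum have dimension $2j$, and their cohomology is known. Groechenig [17] showed that the corresponding moduli spaces of parabolic Higgs bundles are Hilbert schemes of $j$ points on an elliptic surface. Zhang ([18], Theorem 5.11) computed their perverse Poincaré polynomials $W_j(a,b)$, where $a$ counts the perversity and $b$ the cohomological degree:
$$\sum_jW_j(a,b)\,u^j=\prod_{e\geq1}\frac1{(1-u^ea^{e-1}b^{2e-2})\,(1-u^ea^eb^{2e})^r\,(1-u^ea^{e+1}b^{2e})} .$$
Shen and Zhang [19] proved for these families that perversity $i$ corresponds to Hodge type $(i,i)$ on the character variety. By Poincaré duality, $H_{\alpha_{-1}+j\delta}=q^jW_j(1/q,-1)$, and hence
$$\sum_jH_{\alpha_{-1}+j\delta}\,u^j=\frac1{(qu;u)\,(u;u)^r\,(u/q;u)} .$$

The factor $(u;u)^{-r}$ combines with the lattice sum in (6.3) into $\chi_{\hat G}$. Using $u/q=1/t$ and $q=tu$, we arrive at (1.3). This is the Schur limit of the expression proposed in [10]. There the denominator of (1.3) comes from the fluctuations of the wrapped brane, while the numerator was assumed in the exceptional cases. Here both follow from the field theory.

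### 6.3. The first two orders

Since $\Pi$ has degree at most $j$ at order $u^j$, the functions $I_\infty,Z_1,\dots,Z_j$ determine that order for all $N$. Write $\Pi=\sum_ju^j\Pi_j$, and set
$$J=\chi+t+t^{-1},\qquad B=\frac{tJ}{1-t}.$$
Let $\chi_2$ be the character whose highest weight is twice the highest root. Expanding (1.2) and (1.3) gives
$$(t;t)\,I_\infty={\rm PE}\big[uB+u^2(1+t)B+\cdots\big],$$
$$Z_1=-\frac t{1-t}\Big[1+uJ+u^2\big({\rm Sym}^2J+J-\chi_2\big)+\cdots\Big].$$
Here ${\rm Sym}^2$ is the plethystic symmetric square, and $\chi_2$ removes the null vectors of the basic representation. From (3.11) we get $\Pi_0=1$, $\Pi_1=B(1-w)$, and
$$\Pi_2(0)={\rm Sym}^2B+(1+t)B,\qquad \Pi_2'(0)=-B^2-\frac t{1-t}\big({\rm Sym}^2J+J-\chi_2\big).$$

The last coefficient of $\Pi_2$ can be fixed using the known rank one index, $1+q\chi+q^2(1+\chi+\chi_2)+\cdots$ (see [10]). Multiplying it by the free hypermultiplet gives
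$$\Pi_2(t)=(1-t)B_2,\qquad B_2=(1+t+t^2)B+\frac{t^2\chi_2}{1-t} .$$
This provides a check. Using $(1-t^2)\,{\rm Sym}^2B=t^2({\rm Sym}^2J+t\Lambda^2J)/(1-t)$, one finds
$$(1-t^2)\,\Pi_2(0)+t(1-t)\,\Pi_2'(0)=(1-t)B_2 .$$
This says that $\Pi_2(1)=0$, so the formula gives no operators when there are no D3-branes. We did not impose this condition.

The result for all $N$ is
$$I_N=\frac1{(t;t)_N}+u\,\frac B{(t;t)_{N-1}}+u^2\left[\frac{B_2}{(t;t)_{N-1}}+\frac{{\rm Sym}^2B+(1+t)B-B_2}{(t;t)_{N-2}}\right]+O(u^3),\tag{6.4}$$
where $1/(t;t)_{-1}=0$. The first term counts polynomials in $N$ singlet generators. At order $u$, the part charged under $G$ is
$$\frac{\chi\,u\,(t+t^2+\dots+t^N)}{(t;t)_N}.$$
The $s$'th multiplet of the 7-brane tower contributes $\chi\,ut^s$ at this order. So in the index the tower ends precisely at $s=N$, which agrees with the list of Higgs branch generators proposed in [20]. The corrections to all the Kaluza-Klein towers at higher orders are given by (1.1) and (4.9).
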